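# Symmetric and equivariant minimal surfaces in Nil₃ from one identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dorfmeister, Inoguchi and Kobayashi characterized the symmetries of a minimal surface in the Heisenberg group by its Gauss map. They used this to classify equivariant minimal surfaces by degree one potentials. We give short, self-contained proofs of both theorems. The first follows by scaling one identity, whose left side is linear and whose right side is quadratic in the derivative of the immersion. The second follows from the same identity and three ordinary differential equations.

## 1. Statements and earlier work

### The symmetry theorem

Write $\mathrm{Nil}_3=\mathbb C\times\mathbb R$, with product and left-invariant metric
$$(w,h)(w',h')=\bigl(w+w',\,h+h'+\tfrac12\operatorname{Im}(\bar ww')\bigr),\qquad ds^2=|dw|^2+\bigl(dh-\tfrac12\operatorname{Im}(\bar w\,dw)\bigr)^2 .$$
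Its Lie algebra is Euclidean $\mathbb R^3$ with bracket $[X,Y]_{\mathfrak n}=\langle X\times Y,e_3\rangle e_3$. The identity component $\mathrm{Iso}_\circ$ of its isometry group consists of the maps $L_mR_\theta$, where $L_m$ is a left translation and $R_\theta(w,h)=(e^{i\theta}w,h)$. We call $\theta$ the *angle* of the isometry.

Let $f=(w,h)$ be a conformal immersion of a connected Riemann surface $\Sigma$. In a local coordinate $z=x+iy$ put
$$X=f^{-1}f_x,\quad Y=f^{-1}f_y,\quad \Phi=f^{-1}f_z=\tfrac12(X-iY),\quad N=\frac{X\times Y}{|X\times Y|},\quad \nu=N_3 .$$
The *normal Gauss map* is the stereographic projection $g=(N_1+iN_2)/(1+N_3)$. As in [DIK], a *minimal surface* is a conformal minimal immersion with $\nu>0$. Thus it has no vertical points, and $g$ takes values in the unit disc $\mathbb H^2$.

**Theorem A** ([DIK, Theorem 1.5]). *Let $f:\Sigma\to\mathrm{Nil}_3$ be a minimal surface and let $\gamma\in\operatorname{Aut}(\Sigma)$. Then $g\circ\gamma=e^{i\theta}g$ if and only if $f\circ\gamma=\rho\circ f$ for some $\rho\in\mathrm{Iso}_\circ$ of angle $\theta$.*

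### The classification theorem

A *strip* is a set $\mathbb R+iJ$, where $J$ is an open interval containing $0$. A surface on a strip is *$\mathbb R$-equivariant* if $f(z+t)=\rho_t(f(z))$ for a one-parameter group $\rho_t$ in $\mathrm{Iso}_\circ$.

Let $\sigma=\operatorname{diag}(1,-1)$. A *loop* is a $C^2$ map $S$ from the circle $|\lambda|=1$ to $\mathrm{SL}_2\mathbb C$ with $S(-\lambda)=\sigma S(\lambda)\sigma$. It is *real* if it takes values in $\mathrm{SU}_{1,1}$. It is *positive* if it extends holomorphically to $|\lambda|<1$ and its value at $0$ is diagonal with positive entries.

A *degree one potential* is a form $D\,dz$ with
$$D(\lambda)=\begin{pmatrix} ic_0&\lambda^{-1}a_0+\lambda\bar b_0\\ \lambda^{-1}b_0+\lambda\bar a_0&-ic_0\end{pmatrix},\qquad a_0\in\mathbb C\setminus\{0\},\quad b_0\in\mathbb C,\quad c_0\in\mathbb R .$$
Given a real loop $S$, called the initial condition, one seeks a factorization
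$$Se^{zD}=F(z)V(z),\qquad F(z)\text{ real},\quad V(z)\text{ positive}. \tag{1}$$
There is at most one. Indeed, if a loop is both real and positive, then its entries and their conjugates extend holomorphically to the disc. It is therefore constant, and hence the identity.

Identify $(w,h)$ with $\frac i2\left(\begin{smallmatrix}-h&w\\-\bar w&h\end{smallmatrix}\right)\in\mathfrak{su}_{1,1}$, so that $e_3=-\frac i2\sigma$. A dot denotes $i\lambda\partial_\lambda$, and the superscripts $o$ and $d$ denote off-diagonal and diagonal parts. The pair $(D,S)$ *generates* the maps
$$g=i\,\frac{F_{12}}{F_{22}}\Big|_{\lambda=1},\qquad f=\bigl(Z^o-\tfrac12\dot Z^d\bigr)\big|_{\lambda=1},\qquad\text{where } Z=-\dot FF^{-1}+Fe_3F^{-1}. \tag{2}$$
The second expression is the Sym formula, in the normalization of [DIK]. We take it as a definition and assume none of its properties.

**Theorem B** ([DIK, Theorem 5.20]).

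1. *The Gauss map of every $\mathbb R$-equivariant minimal surface is generated, on its whole strip, by a pair $(D,S)$ with $\det D(1)\ge0$ and $SDS^{-1}|_{\lambda=1}$ diagonal. So is the surface itself, up to a left translation.*
2. *Conversely, let $D\,dz$ be a degree one potential and $S$ a real loop with $SDS^{-1}|_{\lambda=1}$ diagonal. Then the factorization (1) exists on a strip. The map $f$ in (2) is an $\mathbb R$-equivariant minimal surface, and $g$ is its Gauss map, which is equivariant and harmonic.*

### Earlier proofs

In [DIK], Theorem A is proved by transforming spinors and extended frames, and then passing the monodromy through the Sym formula.

The shortest earlier route I know is Daniel's representation theorem [Da, Theorem 4.1 and §6], which implies that $g$ determines $f$ up to left translation. That route writes the minimal surface system in Weierstrass data, using the table of the Levi-Civita connection. It then solves for $df$ in terms of $g$ and $dg$, treating the zeros of $g$ separately. Meeks, Mira, Pérez and Ros [MMPR] give such a representation in general metric Lie groups.

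The proof of Theorem B in [DIK] imports the theorem of Burstall and Kilian [BK] that equivariant harmonic maps are exactly those with degree one potentials. It also relies on the spinor description of the extended frame, the Iwasawa decomposition for a noncompact loop group, and the Sym theorem of [Ca, DIK16].

### What is new

The contribution is the proofs, which use none of the results just cited.

- **Theorem A is proved without a representation formula.** We compute one normal component and compare how its two sides scale. The whole proof is Section 2. It needs no Weierstrass data, connection table, harmonic maps or loop groups.
- **The same identity does the geometric work in Theorem B.** It turns minimality into a first-order condition on a frame (Lemma 3). This replaces both the spinor system and the second-order verification of the Sym formula. An ODE replaces the Iwasawa theorem.

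As a by-product, Section 4 gives the pitch of every helicoidal example. In [DIK, Theorem 5.28] it is computed for $a_0=1$, $c_0=2$.

Several ingredients have antecedents. Lemma 1 is an invariant form of the relation underlying the Kenmotsu-type formulas of [Ke, Da, MMPR]. The ansatz $e^{xD}G(y)$ for the frame comes from [BK]. Lax equations for harmonic maps appear in [BFPP], and explicit factorizations of $e^{zD}$ in [BRS, DM]. Our first differentiation of the Sym formula follows [Ca].

## 2. Proof of Theorem A

Extend $\langle\,,\rangle$ complex bilinearly, and write $|\Phi|^2=\langle\Phi,\bar\Phi\rangle$.

**Lemma 1.** *Every conformal immersion into $\mathrm{Nil}_3$, with mean curvature $H$, satisfies*
$$\langle\Phi_{\bar z},N\rangle=\bigl(H+\tfrac i2\nu^2\bigr)|\Phi|^2. \tag{3}$$

*Proof.* Put $E=|X|^2=|Y|^2=2|\Phi|^2$. We have
$$4\Phi_{\bar z}=(X_x+Y_y)+i(X_y-Y_x).$$
The Maurer–Cartan equation gives $X_y-Y_x=[X,Y]_{\mathfrak n}=E\nu e_3$. Its normal component is $E\nu^2$.

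Let $\nabla$ be the Levi-Civita connection on left-invariant fields. By the definition of $H$,
$$2HE=\langle X_x+Y_y+\nabla_XX+\nabla_YY,\,N\rangle .$$
By Koszul's formula, the last two terms contribute
$$\langle[N,X]_{\mathfrak n},X\rangle+\langle[N,Y]_{\mathfrak n},Y\rangle=E\operatorname{tr}(\operatorname{ad}N).$$
This is zero because $\operatorname{ad}N$ is nilpotent. Hence $4\langle\Phi_{\bar z},N\rangle=E(2H+i\nu^2)$. ∎

**Lemma 2.** *Two minimal surfaces $f,\tilde f:\Sigma\to\mathrm{Nil}_3$ with the same Gauss map differ by a left translation.*

*Proof.* The pairs $(X,Y)$ and $(\tilde X,\tilde Y)$ are positively oriented conformal bases of the same plane $N^\perp$. So $\tilde\Phi=\mu\Phi$ for a smooth, nowhere zero complex function $\mu$.

Passing from $f$ to $\tilde f$ multiplies the left side of (3) by $\mu$, because $\langle\Phi,N\rangle=0$. It multiplies the right side, which is nonzero, by $|\mu|^2$. Thus $\mu=|\mu|^2$, so $\mu=1$. Hence $\tilde f^{-1}d\tilde f=f^{-1}df$, and $\tilde ff^{-1}$ is constant. ∎

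*Proof of Theorem A.* Left translations do not change $f^{-1}df$, and the automorphism $R_\theta$ rotates it by $\theta$ about $e_3$. So if $\rho$ has angle $\theta$, the Gauss map of $\rho\circ f$ is $e^{i\theta}g$. The Gauss map of $f\circ\gamma$ is $g\circ\gamma$. This proves "if".

For "only if", apply Lemma 2 to $f\circ\gamma$ and $R_\theta\circ f$. ∎

**Remark.** The argument only needs the two surfaces to have the same $N$ and $H$, with $H+\frac i2\nu^2\neq0$ on a dense set. So Theorem A holds for any conformal immersion with this density property and $H\circ\gamma=H$.

## 3. Proof of Theorem B

### Minimality in terms of a frame

Describe a vector $v\in\mathbb C^3$ by the components $[v_+,v_-,v_3]$, where $v_\pm=v_1\pm iv_2$. Then
$$\langle v,v'\rangle=\tfrac12(v_+v'_-+v_-v'_+)+v_3v'_3,\qquad \Phi_+=w_z,\qquad \Phi_-=\overline{w_{\bar z}} .$$
Let $F$ be any smooth map from a plane domain to $\mathrm{SU}_{1,1}$, without a loop parameter. Write
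$$F=\begin{pmatrix}p&q\\\bar q&\bar p\end{pmatrix},\qquad F^{-1}F_z=\begin{pmatrix}-\bar k&a\\b&\bar k\end{pmatrix},\qquad F^{-1}F_{\bar z}=\begin{pmatrix}k&\bar b\\\bar a&-k\end{pmatrix},$$
and put $g=iq/\bar p$ and $\xi=[p^2,\ \bar q^2,\ ip\bar q]$.

**Lemma 3.** *A map $f$ is a minimal surface with Gauss map $g$ if and only if $a$ is nowhere zero and $f^{-1}f_z=4a\xi$. In that case $a_{\bar z}+2ka=0$, and $g$ is harmonic.*

*Proof.* Put $r=|p|^2+|q|^2$. The unit vector with stereographic projection $g$ is $N=r^{-1}[2ipq,\,-2i\bar p\bar q,\,1]$. Using $|p|^2-|q|^2=1$, we find
$$\langle\xi,\xi\rangle=\langle\xi,N\rangle=0,\qquad |\xi|^2=\tfrac12r^2,\qquad \langle\xi_{\bar z},N\rangle=i\bigl(p\,(\bar q)_{\bar z}-\bar q\,p_{\bar z}\bigr)=i\bar a .$$
The null lines orthogonal to $N$ are spanned by $\xi$ and $\bar\xi$. Since $(X\times Y)_3=|\Phi_+|^2-|\Phi_-|^2$ and $|p|>|q|$, the upward orientation selects $\xi$. So $f$ is a conformal immersion with Gauss map $g$ exactly when $\Phi=u\xi$ with $u$ nowhere zero.

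For such $f$, identity (3) reads $iu\bar a=\frac14(2Hr^2+i)|u|^2$, that is,
$$4a=(1+2iHr^2)\,u .$$
Hence $H=0$ if and only if $u=4a$.

In that case $w_z=4ap^2$ and $w_{\bar z}=4\bar aq^2$. Put $\tau=a_{\bar z}+2ka$. Since $p_{\bar z}=kp+\bar aq$ and $q_z=ap+\bar kq$, equality of the mixed derivatives of $w$ gives $\tau p^2=\bar\tau q^2$. As $|p|>|q|$, we get $\tau=0$.

Finally, $g_z=ia/\bar p^2$, $g_{\bar z}=i\bar b/\bar p^2$ and $(\bar p)_{\bar z}=\bar b\bar q-k\bar p$. Therefore
$$g_{z\bar z}+\frac{2\bar g\,g_zg_{\bar z}}{1-|g|^2}=\frac{i\tau}{\bar p^2}=0,$$
which is the harmonic map equation for $\mathbb H^2$. ∎

### The factorization

For complex functions $a,b$ and a real function $c$ of $y$, put
$$A=\begin{pmatrix} ic&\lambda^{-1}a+\lambda\bar b\\ \lambda^{-1}b+\lambda\bar a&-ic\end{pmatrix},\qquad B=i\begin{pmatrix}0&\lambda^{-1}a-\lambda\bar b\\ \lambda^{-1}b-\lambda\bar a&0\end{pmatrix}.$$
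Both lie in $\mathfrak{su}_{1,1}$ for $|\lambda|=1$. The first row of their commutator is
$$[A,B]_{11}=2i(|b|^2-|a|^2),\qquad [A,B]_{12}=-2c(\lambda^{-1}a-\lambda\bar b). \tag{4}$$
So $A'=[A,B]$ holds for all $\lambda$ exactly when
$$a'=-2ca,\qquad b'=2cb,\qquad c'=2(|b|^2-|a|^2). \tag{5}$$

Given $(D,S)$, solve (5) with initial value $(a_0,b_0,c_0)$ on its maximal interval $I\ni0$. Then $A|_{y=0}=D$, and $a=a_0\exp(-2\int_0^yc)$ is nowhere zero. Next solve the linear equation $G'=GB$, $G(0)=\mathrm{Id}$, on $I$.

**Lemma 4.** *On $\mathbb R+iI$, the factorization (1) is given by $F=Se^{xD}G(y)$ and $V=G(y)^{-1}e^{iyD}$. Moreover $F^{-1}dF=A\,dx+B\,dy$.*

*Proof.* Clearly $F$ is a real loop and $FV=Se^{zD}$. From $A'=[A,B]$ we get $(GAG^{-1})'=0$, so $A=G^{-1}DG$. This gives the formula for $F^{-1}dF$. It also gives
$$V'=(iA-B)V=\begin{pmatrix}-c&2i\lambda\bar b\\2i\lambda\bar a&c\end{pmatrix}V,\qquad V|_{y=0}=\mathrm{Id}.$$
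The coefficient matrix is polynomial in $\lambda$, and it is real and diagonal at $\lambda=0$. So $V$ is entire in $\lambda$, and at $\lambda=0$ it is diagonal with positive entries. ∎

### Proof of part 2

Take $F$ from Lemma 4. Then
$$U:=F^{-1}F_z=\tfrac12(A-iB)=\begin{pmatrix}ic/2&\lambda^{-1}a\\\lambda^{-1}b&-ic/2\end{pmatrix}.$$
With $\varepsilon=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$, the map $Z$ in (2) satisfies
$$Z_z=F\bigl(-\dot U+[U,e_3]\bigr)F^{-1}=2i\lambda^{-1}a\,F\varepsilon F^{-1}.$$
Since $\dot FF^{-1}=Fe_3F^{-1}-Z$ and $[e_3,\varepsilon]=-i\varepsilon$, it follows that
$$\dot Z_z=-iZ_z+[\dot FF^{-1},Z_z]=-2iZ_z-[Z,Z_z].$$

Under our identification, the Heisenberg bracket is the diagonal part of the matrix commutator, and it depends only on off-diagonal parts. Since $f^o=Z^o$ at $\lambda=1$, we obtain there
$$f^{-1}f_z=f_z-\tfrac12[f,f_z]_{\mathfrak n}=Z_z^o-\tfrac12\dot Z_z^d-\tfrac12[Z,Z_z]^d=Z_z^o+iZ_z^d .$$
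Now $F\varepsilon F^{-1}=\left(\begin{smallmatrix}-p\bar q&p^2\\-\bar q^2&p\bar q\end{smallmatrix}\right)$, so $Z_z$ has components $4a[p^2,\bar q^2,p\bar q]$. Thus $f^{-1}f_z=4a\xi$. By Lemma 3, $f$ is a minimal surface with Gauss map $g$, and $g$ is harmonic.

By hypothesis, $SDS^{-1}|_{\lambda=1}=T:=\frac{i\theta}2\sigma$ for some real $\theta$. So $F(z+t)=e^{tT}F(z)$ at $\lambda=1$, and $g(z+t)=e^{i\theta t}g(z)$. Theorem A gives $\rho_t\in\mathrm{Iso}_\circ$ of angle $\theta t$ with $f(z+t)=\rho_t(f(z))$.

An element of $\mathrm{Iso}_\circ$ is determined by its angle and the image of one point. Hence $\rho_s\rho_t=\rho_{s+t}$, and $\rho_t=L_{f(t)}R_{\theta t}L_{f(0)}^{-1}$ is smooth in $t$. ∎

### Proof of part 1

Let $f$ be $\mathbb R$-equivariant on $\mathbb R+iJ$. The angle of $\rho_t$ is $\theta t$ for some real $\theta$, so $g(x+iy)=e^{i\theta x}g(iy)$ by Theorem A.

Choose a smooth curve $K:J\to\mathrm{SU}_{1,1}$ with $iK_{12}/K_{22}=g(iy)$. Right multiplication by $e^{i\varphi(y)\sigma}$ preserves this property and adds $i\varphi'\sigma$ to the diagonal part of $K^{-1}K'$. So we may assume that $K^{-1}K'$ is off-diagonal.

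Put $T=\frac{i\theta}2\sigma$ and $F_1=e^{xT}K(y)$. Then $g=i(F_1)_{12}/(F_1)_{22}$. The matrices
$$A_1=F_1^{-1}\partial_xF_1=K^{-1}TK,\qquad B_1=F_1^{-1}\partial_yF_1=K^{-1}K'$$
depend only on $y$. They equal $A|_{\lambda=1}$ and $B|_{\lambda=1}$ for unique functions $a,b,c$ on $J$.

Apply Lemma 3 to $F_1$, for which $k=ic/2$. It shows that $a$ is nowhere zero and that $a'=-2ca$. Differentiating $A_1=K^{-1}TK$ gives $A_1'=[A_1,B_1]$, which by (4) says
$$c'=2(|b|^2-|a|^2),\qquad a'+\bar b'=-2c(a-\bar b).$$
Hence (5) holds on $J$.

Now take
$$D=A|_{y=0},\qquad S=\begin{pmatrix}K_{11}(0)&\lambda^{-1}K_{12}(0)\\\lambda K_{21}(0)&K_{22}(0)\end{pmatrix}.$$
Then $D\,dz$ is a degree one potential, $S$ is a real loop, and $J\subset I$. Also $SDS^{-1}|_{\lambda=1}=T$, so $\det D(1)=\theta^2/4\ge0$.

At $\lambda=1$, the curves $SG$ and $K$ solve the same linear initial value problem. So the frame of Lemma 4 satisfies $F|_{\lambda=1}=e^{xT}K=F_1$, and $(D,S)$ generates $g$. By part 2 and Lemma 2, it generates $f$ up to a left translation. ∎

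## 4. The type of the motion and its pitch

A *helicoidal motion of pitch $\kappa$* is a conjugate, by a left translation, of $(w,h)\mapsto(e^{i\theta t}w,\ h+\kappa\theta t)$ with $\theta\ne0$. The division of one-parameter groups into translations and helicoidal motions goes back to [FMP]. Its expression in terms of $D$ is in [DIK, Theorems 5.24 and 5.28].

**Corollary.** *In Theorem B, put $\delta=\det D(1)$. If $\delta=0$, then $D(1)=0$ and $\rho_t$ is a group of left translations. If $\delta>0$, then $\rho_t$ is a helicoidal motion of pitch*
$$\kappa=\frac{2\bigl(\operatorname{Im}(a_0b_0)\bigr)^2}{\delta^2}-\frac{2\operatorname{Re}(a_0b_0)}{\delta}.$$

*Proof.* The matrix $D(1)$ is conjugate to $T$, so $4\delta=\theta^2$. This settles the case $\delta=0$.

If $\theta\ne0$, the motions induced by $\rho_t$ on the $w$-plane are rotations about a common point. After a left translation of $f$, which does not change $\Phi$, this point is $0$. Then $\rho_t=L_{(0,s(t))}R_{\theta t}$ with $s$ continuous and additive. So $s(t)=\kappa\theta t$ for some $\kappa$.

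Now $w_x=i\theta w$ and $X_3=\kappa\theta-\frac12\theta|w|^2$. Therefore
$$\theta^2\kappa=\theta X_3+\tfrac12|w_x|^2 .$$
Put $n=iap\bar q$. Lemma 3 gives
$$X_3=8\operatorname{Re}n,\qquad |w_x|^2=16\,|ap^2+\bar aq^2|^2=16\bigl(|a|^2+4(\operatorname{Im}n)^2\bigr).$$
At $\lambda=1$ we have $a+\bar b=(F^{-1}TF)_{12}=i\theta\bar pq$, so $\theta n=-|a|^2-ab$. Substituting,
$$\theta^2\kappa=-8\operatorname{Re}(ab)+32\,\theta^{-2}\bigl(\operatorname{Im}(ab)\bigr)^2 .$$
Evaluate at $y=0$ and use $\theta^2=4\delta$. ∎

For $a_0=1$ and $c_0=2$ we have $\delta=3-2\operatorname{Re}b_0-|b_0|^2$, and the formula reduces to the pitch found in [DIK, Theorem 5.28].
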